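\documentclass[12pt,a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}
\usepackage[nameinlink]{cleveref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremnonr}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\conv}{\operatorname{conv}}

\title{Necklaces of equilateral triangles yield the smallest flexible deltahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deltahedron is a polyhedral sphere whose faces are equilateral triangles of unit side.
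When faces may cross, there are flexible deltahedra with $12$ pairwise distinct vertices,
found by Brakhage, Niemeyer, Plesken, Robertz and Strzelczyk.
We show that the least possible number of vertices is $10$.
Most of the small triangulations to be excluded are cyclic chains of two kinds of discs,
which we call necklaces.
The condition that a necklace closes up is an equation in a field with Galois group~$\Z_2^3$,
and this group splits it into three counting conditions.
From the flexible necklace with $10$ vertices we then build a flexible deltahedron
that bounds an immersed ball throughout its flex.
Hence the rigidity of immersed spheres made of squares has no analogue for equilateral triangles.
Whether an embedded deltahedron can flex is not decided here.
\end{abstract}

\section{Introduction}
\label{introduction}

There are eight strictly convex polyhedra whose faces are equilateral triangles~\cite{FvdW},
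and they are rigid by Cauchy's theorem.
Without convexity, a polyhedral sphere can flex.
Bricard's octahedra~\cite{Bricard} do so with self-intersections.
Connelly found first an immersed example~\cite{Connelly1976} and then an embedded one~\cite{Connelly1977},
and the least number of vertices of an embedded example is now known to be~$8$~\cite{GGLS}.
These constructions rely on the freedom to use triangles of different shapes.

Much less is known when the faces are regular and all alike.
For squares, Dolbilin, Shtan'ko and Shtogrin~\cite{DSS} proved that every immersed sphere is rigid.
Spheres made of unit equilateral triangles, which we call \emph{deltahedra},
are the \emph{closed domes} of Glazyrin and Pak,
who relate their flexibility to Kenyon's problem of spanning a curve by such triangles \cite[Section~5]{GP}.
If vertices may coincide, there are trivial flexible deltahedra,
such as two tetrahedra hinged along a doubled edge.
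The smallest flexible example with pairwise distinct vertices that we have found in the literature has $12$ vertices.
It is the curve of equilateral icosahedra of Brakhage, Niemeyer, Plesken, Robertz and Strzelczyk~\cite{BNPRS}.
These icosahedra are symmetric under a half-turn that reverses the orientation of the surface,
so their oriented volume is zero and they bound no solid, not even an immersed one.
The same holds for the polyhedra obtained by the twinning method of Atlason and Guest~\cite{AG}.

This leaves two questions.
How few vertices can a flexible deltahedron have, if they are required to be distinct?
Are immersed deltahedra rigid, as immersed spheres of squares are?
We answer the first one as follows (\Cref{theorem:lower,theorem:ten}).

\begin{theoremnonr}
A triangulated sphere with at most $9$ vertices has, up to congruence,
only finitely many realizations in~$\R^3$ with unit edges and pairwise distinct vertices.
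There is a flexible deltahedron with $10$ pairwise distinct vertices.
\end{theoremnonr}

The lower bound reduces to eight triangulations.
Seven of them are \emph{necklaces}: chains of discs arranged around an axis.
Following Connelly's study of suspensions~\cite{Connelly1978},
we express the angle that each disc subtends at the axis as an algebraic function of the distance between the two poles.
We then apply Galois automorphisms to the closing condition,
a technique that Gallet, Grasegger, Legersk\'y and Schicho~\cite{GGLS} use for the oriented volumes in a flexible bipyramid.
The eighth triangulation needs a separate computation.

The answer to the second question is negative, in a strong form (\Cref{theorem:immersed}).

\begin{theoremnonr}
There is a flexible deltahedron that, at every moment of its flex,
is the boundary of a three-dimensional ball immersed in~$\R^3$.
In particular, the star of each of its vertices is embedded.
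\end{theoremnonr}

Neither of our two examples is embedded.
We do not know whether an embedded deltahedron can flex, and we make no claim about it.

\Cref{basics} fixes the terminology and introduces necklaces.
\Cref{galois} contains the Galois argument and the lower bound,
apart from the computation in \Cref{prism}.
\Cref{ten} gives the example with $10$ vertices, and \Cref{immersed} the immersed one.
The last two sections can be read right after \Cref{basics}.

\section{Basic notions}
\label{basics}

\subsection{Deltahedra and their flexes}

We write $|pq|$ for the distance between two points $p,q\in\R^3$.

\begin{definition}
Let $K$ be a triangulated sphere, that is, a finite simplicial complex homeomorphic to~$S^2$.
A \emph{realization} of~$K$ is a map from its vertices to~$\R^3$
under which adjacent vertices are at distance~$1$.
We extend it linearly to the faces and call the result a \emph{deltahedron}.
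A realization is \emph{non-degenerate} if it is injective on vertices.
Two realizations are \emph{congruent} if they differ by an isometry of~$\R^3$.
A \emph{flex} of a realization~$\rho$ is a continuous family of realizations $\rho_\tau$, $\tau\in[0,1)$,
with $\rho_0=\rho$, along which the distance between some two vertices is not constant.
A deltahedron that has a flex is \emph{flexible}.
\end{definition}

We call $K$ \emph{finite} if it has finitely many non-degenerate realizations up to congruence.

\begin{lemma}
\label{lemma:finite}
If $K$ is finite, then no non-degenerate realization of~$K$ is flexible.
\end{lemma}
\begin{proof}
Let $\rho_\tau$ be a continuous family with $\rho_0$ non-degenerate,
and let $d(\tau)$ be the vector of all distances between vertices.
The set of~$\tau$ with $d(\tau)=d(0)$ is closed.
Near such a~$\tau$ the realizations are non-degenerate,
so $d$ takes finitely many values and is locally constant.
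Hence the set is also open, and $d$ is constant.
\end{proof}

The points at distance~$1$ from two distinct points $p,q$ with $|pq|<2$ form a circle around the line~$pq$.
Chains of unit chords in this circle are easy to describe.

\begin{lemma}
\label{lemma:circle}
Let $p\neq q$, and let $v_0,\dots,v_k$ be pairwise distinct points at distance~$1$ from $p$ and from~$q$,
with $|v_{i-1}v_i|=1$ for all~$i$. Then
\[
 |v_0v_2|^2=4-\frac{4}{4-|pq|^2}\quad\text{if } k\geq2,
 \qquad
 |v_0v_3|=\Bigl|\,3-\frac{4}{4-|pq|^2}\Bigr|\quad\text{if } k\geq3 .
\]
\end{lemma}
\begin{proof}
The circle has radius $\varrho$ with $4\varrho^2=4-|pq|^2$.
A unit chord subtends an angle~$2\alpha$ with $2\varrho\sin\alpha=1$.
Since $v_{i+1}\neq v_{i-1}$, all the steps go in the same direction,
so $|v_0v_j|=|\sin j\alpha|/\sin\alpha$.
For $j=2$ this is $2|\cos\alpha|$, and for $j=3$ it is $|3-4\sin^2\alpha|$.
\end{proof}

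\subsection{Necklaces}

\begin{definition}
A \emph{bead} with \emph{poles} $N,S$ and \emph{ends} $x,x'$
is one of the following two triangulated discs with boundary $N\,x\,S\,x'$.
\begin{itemize}
\item The \emph{short bead}~$\A$ consists of the triangles $Nxx'$ and $Sxx'$.
\item The \emph{long bead}~$\B$ has two interior vertices $y^+,y^-$.
It consists of the six triangles that join $x$ and~$x'$ to the three edges of the path $N\,y^+y^-S$.
\end{itemize}
Let $w=w_1\cdots w_m$ be a word in the letters $\A,\B$, with $m\geq3$.
The \emph{necklace}~$K_w$ is the triangulated sphere formed by $m$ beads with common poles $N,S$,
where the $k$-th bead is of kind~$w_k$ and has ends $x_{k-1},x_k$, with $x_m=x_0$.
\end{definition}

For example, $K_{\A^m}$ is the bipyramid over an $m$-gon.
The long bead is the disc that Glazyrin and Pak use to span rhombi \cite[Section~2]{GP}.

\subsection{Immersed balls}

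A map is an \emph{immersion} if it is piecewise linear and locally injective.
A deltahedron $\rho\colon K\to\R^3$ \emph{bounds an immersed ball}
if there are a piecewise linear $3$-ball~$W$ with $\partial W=K$ and an immersion $W\to\R^3$ extending~$\rho$.

We use two standard facts on piecewise linear $3$-balls \cite[Chapter~3]{RS}.
Gluing two balls along a disc in their boundaries gives a ball.
If $H\subset W$ are balls and $H\cap\partial W$ is a disc, then the closure of $W\setminus H$ is a ball.

\begin{lemma}
\label{lemma:open}
If a realization of~$K$ bounds an immersed ball, then so does every realization close enough to it.
\end{lemma}
\begin{proof}
Triangulate $W$ so that the immersion is linear on simplices and the faces of~$K$ are subcomplexes.
A nearby realization moves the vertices on~$\partial W$ slightly.
We keep the other vertices fixed and extend linearly.

A map that is linear on simplices is locally injective if and only if it is injective on the closed star of each vertex,
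as one sees by scaling towards the vertex.
It is injective on a finite complex if and only if disjoint simplices have disjoint images.
Indeed, given two points with the same image,
subtract the common part of their barycentric coordinates and normalize.
The last condition is open.
\end{proof}

\section{Galois theory for necklaces}
\label{galois}

We first compute the angle that a bead subtends at the axis.
We then show that, if a necklace has infinitely many realizations, these angles must cancel kind by kind.
The lower bound follows from this and from the list of small triangulations.

Consider a non-degenerate realization of~$K_w$ and put $s=|NS|$.
The points~$x_k$ are distinct, so $0<s<2$,
and they lie on a circle of radius $\frac12\sqrt{4-s^2}$ around the line~$NS$.
Let $\theta_k\in\R/2\pi\Z$ be the angle of the rotation around this oriented line that takes $x_{k-1}$ to~$x_k$.
Then
\begin{equation}
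\label{eq:closing}
 e^{\mathrm{i}\theta_1}\cdots e^{\mathrm{i}\theta_m}=1 .
\end{equation}
For a sign $\varepsilon\in\{+,-\}$, put $D_\varepsilon=(3-\varepsilon s)(2+\varepsilon s)$ and define
\[
 c_0=\frac{2-s^2}{4-s^2},\qquad c_\varepsilon=\frac{D_\varepsilon-8}{D_\varepsilon}.
\]

\begin{lemma}
\label{lemma:steps}
If the $k$-th bead is short, then $\cos\theta_k=c_0$.
If it is long, then $\cos\theta_k\in\{c_+,c_-\}$.
For each value of~$s$ there are finitely many non-degenerate realizations of~$K_w$ up to congruence.
\end{lemma}
\begin{proof}
With $t=|x_{k-1}x_k|$ we have $\cos\theta_k=1-2t^2/(4-s^2)$.
For a short bead $t=1$.
For a long bead, \Cref{lemma:circle} applies to the points $x_{k-1},x_k$ and the path $N\,y^+y^-S$.
It gives $\varepsilon s=3-4/(4-t^2)$ for some sign~$\varepsilon$.
Hence $t^2=4(2-\varepsilon s)/(3-\varepsilon s)$ and $\cos\theta_k=1-8/D_\varepsilon$.

So $s$ determines $N$, $S$ and the~$x_k$ up to congruence and finitely many choices.
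Each vertex~$y^\pm$ is at distance~$1$ from three distinct points among these,
which leaves at most two positions for it.
\end{proof}

We now regard $s$ as a variable. We have
\[
 c_0^2-1=\frac{4q_0}{(4-s^2)^2},\qquad
 c_\varepsilon^2-1=\frac{16q_\varepsilon}{D_\varepsilon^2},
\]
where
\[
 q_0=s^2-3,\qquad q_+=(s-2)(s+1),\qquad q_-=(s+2)(s-1).
\]
These three polynomials are squarefree and pairwise coprime, so no non-empty product of them is a square in~$\C(s)$.
Therefore the curve $\mathcal{X}\subset\C^4$ given by $\omega_j^2=q_j(s)$ for $j\in\{0,+,-\}$ is irreducible,
and its function field is a Galois extension of~$\C(s)$ with group~$\Z_2^3$.
Let $\sigma_j$ be the automorphism that changes the sign of~$\omega_j$ and fixes the other two roots.
Define
\[
 u_0=c_0+\frac{2\omega_0}{4-s^2},\qquad
 u_\varepsilon=c_\varepsilon+\frac{4\omega_\varepsilon}{D_\varepsilon}.
\]
Then $u_j+u_j^{-1}=2c_j$, so no $u_j$ is constant.
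The automorphism~$\sigma_j$ inverts $u_j$ and fixes the other two functions.

\begin{lemma}
\label{lemma:independent}
Let $a_0,a_+,a_-$ be integers.
If $u_0^{a_0}u_+^{a_+}u_-^{a_-}$ takes the value~$1$ at infinitely many points of~$\mathcal{X}$,
then $a_0=a_+=a_-=0$.
\end{lemma}
\begin{proof}
Since $\mathcal{X}$ is an irreducible curve, the product equals~$1$ in its function field.
Dividing this identity by its image under~$\sigma_j$ gives $u_j^{2a_j}=1$.
As $u_j$ is not constant, $a_j=0$.
\end{proof}

\begin{proposition}
\label{proposition:necklaces}
Suppose that the letter~$\A$ occurs in~$w$, and that its occurrences are cyclically consecutive.
Then $K_w$ is finite.
\end{proposition}
\begin{proof}
For each non-degenerate realization, choose a point of~$\mathcal{X}$ over the number~$s$.
The functions~$u_j$ are regular and non-zero there, because $0<s<2$.
By \Cref{lemma:steps}, at this point
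\[
 e^{\mathrm{i}\theta_k}=u_{j_k}^{\delta_k}\qquad(k=1,\dots,m)
\]
for some $j_k\in\{0,+,-\}$ and $\delta_k\in\{1,-1\}$, where $j_k=0$ exactly for the short beads.

Suppose that $K_w$ is not finite.
By \Cref{lemma:steps}, infinitely many values of~$s$ occur,
and so the same list $(j_k,\delta_k)_k$ occurs for infinitely many of them.
Then \eqref{eq:closing} and \Cref{lemma:independent} show that the signs~$\delta_k$ of the short beads add up to zero.
Since the short beads are consecutive, two adjacent ones have opposite signs, say the $k$-th and the next.
This gives $x_{k-1}=x_{k+1}$, against non-degeneracy.
\end{proof}

One small triangulation is left out by this criterion.
The \emph{triaugmented prism} has vertices $a_i,b_i,c_i$ for $i\in\Z/3\Z$.
Its faces are $a_1a_2a_3$, $b_1b_2b_3$,
and the triangles joining each~$c_i$ to the edges of the cycle $a_i\,a_{i+1}\,b_{i+1}\,b_i$.
The following is proved in \Cref{prism}.

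\begin{proposition}
\label{proposition:prism}
The triaugmented prism is finite.
\end{proposition}

\begin{theorem}
\label{theorem:lower}
Every triangulated sphere with at most $9$ vertices is finite.
Hence a flexible deltahedron with pairwise distinct vertices has at least $10$ vertices.
\end{theorem}
\begin{proof}
We use induction on the number of vertices.
Suppose that $K$ has a separating triangle, that is, a $3$-cycle that is not a face.
It splits $K$ into two smaller triangulated spheres.
A realization of~$K$ is determined by the congruence classes of its two restrictions,
up to congruence and reflection of one part in the plane of the triangle.
So $K$ is finite.

A triangulated sphere without separating triangles is either the boundary of a tetrahedron, which is finite,
or has a $4$-connected graph and at least $6$ vertices.
The numbers of $4$-connected triangulations of the sphere with $6,7,8,9$ vertices are $1,1,2,4$,
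up to isomorphism (see \cite{Dillencourt,BM}).
Consider the following eight triangulations, where exponents in the last column are multiplicities.
\begin{center}
\begin{tabular}{cll}
\toprule
vertices & triangulation & vertex degrees\\
\midrule
$6$ & $K_{\A^4}$ & $4^6$\\
$7$ & $K_{\A^5}$ & $4^5\,5^2$\\
$8$ & $K_{\A^6}$ & $4^6\,6^2$\\
$8$ & $K_{\B\A^3}$ & $4^4\,5^4$\\
$9$ & $K_{\A^7}$ & $4^7\,7^2$\\
$9$ & $K_{\B\A^4}$ & $4^5\,5^2\,6^2$\\
$9$ & $K_{\B\B\A}$ & $4^4\,5^4\,6$\\
$9$ & triaugmented prism & $4^3\,5^6$\\
\bottomrule
\end{tabular}
\end{center}
In each of them the link of every vertex is an induced cycle, so there is no separating triangle.
Their degrees show that they are pairwise non-isomorphic.
Hence the list is complete.
The first seven are finite by \Cref{proposition:necklaces}, and the last one by \Cref{proposition:prism}.
The second statement follows from \Cref{lemma:finite}.
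\end{proof}

\section{A flexible deltahedron with \texorpdfstring{$10$}{10} vertices}
\label{ten}

In the necklace $K_{\B\A\B\A}$ the two short beads are not adjacent, so their angles are free to cancel.
The resulting flex has the same mechanism as Bricard's plane-symmetric octahedron~\cite{Bricard},
with two edges of the equator replaced by long beads.
In the language of~\cite{AG}, it is a twin of type~II.

We use the notation $[\varrho,\theta,z]=(-\varrho\cos\theta,\ \varrho\sin\theta,\ z)$.
For $\varphi\in(\pi/3,5\pi/3)$, put
\[
 R=\frac{1}{2\sin(\varphi/2)},\qquad
 s=2\sqrt{1-R^2},\qquad
 r=\frac12\sqrt{(3-s)(1+s)} .
\]
Then $0<s\leq\sqrt3$, and we can define $\psi\in(0,\pi)$ by
\[
 \cos^2\frac{\psi}{2}=\frac{(2-s)(1+s)}{(3-s)(2+s)} .
\]
Let $\rho_\varphi$ place the vertices of $K_{\B\A\B\A}$ at
\begin{align*}
 N&=(0,0,s/2), & x_0&=[R,0,0], & x_1&=[R,\psi,0], & y_1^\pm&=[r,\ \psi/2,\ \pm1/2],\\
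 S&=(0,0,-s/2), & x_3&=[R,\varphi,0], & x_2&=[R,\varphi+\psi,0], & y_2^\pm&=[r,\ \varphi+\psi/2,\ \pm1/2].
\end{align*}
Here $y_1^\pm$ belong to the long bead with ends $x_0,x_1$, and $y_2^\pm$ to the one with ends $x_2,x_3$.

\begin{theorem}
\label{theorem:ten}
Every $\rho_\varphi$ is a realization of $K_{\B\A\B\A}$.
The realization~$\rho_\pi$ is a flexible deltahedron with $10$ pairwise distinct vertices.
\end{theorem}
\begin{proof}
The edges $Nx_k$ and $Sx_k$ have length~$1$ because $R^2+s^2/4=1$.
So do $x_1x_2$ and $x_3x_0$, because $2R\sin(\varphi/2)=1$.
So do $Ny_i^+$ and $Sy_i^-$, because $r^2+(s-1)^2/4=1$, and clearly so does $y_i^+y_i^-$.
From $4R^2=(2-s)(2+s)$ we get
\begin{equation}
\label{eq:identity}
 2rR\cos\frac{\psi}{2}=\frac{(2-s)(1+s)}{2}=r^2+R^2-\frac34 .
\end{equation}
Hence the remaining edges, whose squared length is $r^2+R^2-2rR\cos(\psi/2)+1/4$, have length~$1$ as well.

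For $\varphi=\pi$ the angles $0,\psi,\pi+\psi,\pi$ of the points~$x_k$ are distinct modulo~$2\pi$.
The points $y_i^\pm$ differ from one another in angle or in height,
and they lie neither on the axis nor in the plane $z=0$.
So the ten vertices are distinct.
Finally, $|NS|=s$ is not constant on any interval of values of~$\varphi$.
\end{proof}

\section{A flexible deltahedron that bounds an immersed ball}
\label{immersed}

Remove from $K_{\B\A\B\A}$ the short bead with ends $x_3,x_0$.
We are left with a disc~$\mathcal{C}$ of $14$ triangles, with boundary $N\,x_0\,S\,x_3$.
Along $\rho_\varphi$ this boundary moves like that of two unit triangles hinged on the missing edge~$x_0x_3$.
A disc with this property is called a \emph{crinkle}.
Substituting crinkles for hinges is an idea of Connelly~\cite{Connelly1977}.
In Steffen's polyhedron it is applied to two rigid bodies that share an edge (see~\cite{AG} for an account).
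We also start from two such bodies, but we insert two mirror images of~$\mathcal{C}$ one after the other,
on the same side of the hinge.

\subsection{The crinkle in its flat position}

Let $\varphi=\pi$. Then $R=1/2$ and $s=\sqrt3$,
and the boundary of~$\mathcal{C}$ is a rhombus in the plane $y=0$, with $x_0=(-\frac12,0,0)$ and $x_3=(\frac12,0,0)$.
Define
\[
 H=\conv(N,S,x_0,x_1,y_1^+,y_1^-),\qquad H'=\conv(N,S,x_3,x_2,y_2^+,y_2^-).
\]
The half-turn around the $z$-axis exchanges $H$ and~$H'$.

\begin{lemma}
\label{lemma:H}
The polytope~$H$ has the following properties.
\begin{enumerate}
\item Its facets are $NSx_0$, $NSx_1$ and the six triangles of the long bead with ends $x_0,x_1$.
\item It lies in $\{y\geq0\}$ and meets the plane $y=0$ exactly in the triangle $NSx_0$.
\item Apart from the vertex~$x_0$, it lies in $\{|x|<1/2,\ |y|<1,\ |z|<1\}$.
\end{enumerate}
Moreover, the triangles $NSx_1$ and $NSx_2$ together cover the same planar rhombus as $Nx_1x_2$ and $Sx_1x_2$.
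\end{lemma}
\begin{proof}
The points $x_0$ and $x_1$ are mirror images in the plane of the trapezoid $N\,y_1^+y_1^-S$.
Their midpoint $[R\cos(\psi/2),\psi/2,0]$ is interior to this trapezoid, since $0<R\cos(\psi/2)<r$.
So $H$ is the bipyramid over the trapezoid with apexes $x_0,x_1$, which proves~(1).
Statement~(2) holds because $0<\psi<\pi$.
For~(3) it is enough to look at the vertices.
The first coordinate of~$x_1$ is $-\frac12\cos\psi$,
and by~\eqref{eq:identity} that of $y_1^\pm$ is $-r\cos(\psi/2)=-(\sqrt3-1)/2$.
The other bounds follow from $R,r,s/2<1$.
The last statement holds because $x_2=-x_1$.
\end{proof}

Let $\mathcal{C}_1$ be the translate of $\mathcal{C}$ by $(-\frac12,0,0)$,
and let $\mathcal{C}_2$ be the mirror image of~$\mathcal{C}_1$ in the plane $x=0$.
We write $N_i,S_i,H_i,H_i'$ for the objects corresponding to $N,S,H,H'$ in~$\mathcal{C}_i$.
With
\[
 P_1=(-1,0,0),\qquad Q=(0,0,0),\qquad P_2=(1,0,0),
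\]
the boundary of $\mathcal{C}_i$ is the rhombus $N_iP_iS_iQ$.
By \Cref{lemma:H}, the four polytopes $H_i,H_i'$ lie in the cube $[-1,1]^3$, and
\begin{equation}
\label{eq:disjoint}
 H_1\cap H_2=\emptyset,\qquad H_1'\cap H_2'=\{Q\}.
\end{equation}

\subsection{The surface}

Let $\Delta$ be the regular tetrahedron of edge~$6$ with vertices
\[
 v_1=(-3,0,0),\quad v_2=(3,0,0),\quad v_3=(0,0,3\sqrt3),\quad v_4=(0,-2\sqrt6,\sqrt3).
\]
Cut off the regular tetrahedra of edge~$2$ at the corners $v_1$ and~$v_2$,
and call the remaining convex polytope~$F$.
Let $F'$ be the mirror image of~$F$ in the plane $z=0$.
Both lie in $\{y\leq0\}$, and $F\cap F'$ is their common edge $h=[P_1,P_2]$.
Each of them has two facets at~$h$.
The one in the plane $y=0$ is its \emph{front}, and the other is its \emph{back}.
The point~$N_i$ is interior to the front of~$F$, and $S_i$ is interior to the front of~$F'$.

Let $g$ be the centroid of $v_1v_2v_4$, an interior point of the back of~$F$.
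Let $g'$ be its mirror image in the plane $z=0$, and put $G=\conv(P_1,P_2,g,g')$.
Then
\[
 G\cap F=P_1P_2g,\qquad G\cap F'=P_1P_2g'.
\]
Near each interior point of~$h$, the three polytopes $F,G,F'$ fill the half-space $\{y\leq0\}$.

Let $\Theta$ be the facet of~$F$ in the plane $v_2v_3v_4$.
This plane is $\ell=6\sqrt3$, where $\ell=2\sqrt3\,x-\sqrt2\,y+2z$.
We have $\ell<6\sqrt3$ on $F\setminus\Theta$ and on the cube $[-1,1]^3$.
The same holds on~$F'$, since the reflection lowers~$\ell$ at the points of $F\setminus h$, and hence also on~$G$.
Let $\widehat\Delta$ be the image of~$\Delta$ under the homothety with centre the centroid of $v_2v_3v_4$
and a large integer ratio.
Then the interior of~$\widehat\Delta$ contains $F\setminus\Theta$, $F'$, $G$, $H_1$ and~$H_2$,
while $\Theta\subset\partial\widehat\Delta$.

Let $W_1$ be the closure of $\widehat\Delta\setminus F$. It is a ball.
The vertices of $F$ and~$\widehat\Delta$ belong to the affine lattice through~$v_1$ generated by the vectors $(v_i-v_1)/6$,
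and their edges are parallel to edges of~$\Delta$.
So the spheres $\partial W_1$ and $\partial F'$ are tiled edge to edge by unit equilateral triangles.
Among the tiles are $N_iP_iQ$ and~$S_iP_iQ$.

\begin{definition}
\label{definition:sigma}
Slit both $\partial W_1$ and $\partial F'$ along~$h$.
Glue the front of~$F$ to the front of~$F'$ along one copy of~$h$,
and the back of~$F$ to the back of~$F'$ along a second copy.
The result is a sphere.
For $i=1,2$, replace the rhombus $N_iP_iS_iQ$ on the front by the disc~$\mathcal{C}_i$.
We denote the resulting deltahedron by~$\Sigma$.
\end{definition}

The point~$Q$ is the position of two different vertices of~$\Sigma$, one on the front and one on the back.

\begin{lemma}
\label{lemma:flexible}
The deltahedron~$\Sigma$ is flexible.
\end{lemma}
\begin{proof}
For $\varphi$ near~$\pi$, realize $\mathcal{C}$ by $\rho_\varphi$
and apply the direct isometry that takes $x_0,x_3,N$ to $P_1,Q,N_1$.
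This isometry depends continuously on~$\varphi$, and we take the result as the new position of~$\mathcal{C}_1$.
The image of~$S$ is at distance~$1$ from $P_1$ and~$Q$.
So it is obtained from~$S_1$ by a rotation around the $x$-axis,
through an angle $\vartheta(\varphi)$ that is continuous and vanishes at $\varphi=\pi$.

Let $\mathcal{C}_2$ remain the mirror image of~$\mathcal{C}_1$ in the plane $x=0$.
This reflection commutes with the rotation, so $S_2$ is rotated through the same angle.
Keep fixed the triangles that come from~$\partial W_1$,
and rotate those that come from~$\partial F'$ through~$\vartheta(\varphi)$.
These motions agree on all shared vertices, and $|N_1S_1|=s$ is not constant.
\end{proof}

\subsection{The ball}

\begin{lemma}
\label{lemma:ball}
The deltahedron~$\Sigma$ bounds an immersed ball.
\end{lemma}
\begin{proof}
We first remove four polytopes from~$W_1$, and then attach three.

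Remove $G$, $F'$, $H_1$ and $H_2$ in this order, taking the closure each time, and call the result~$W_2$.
When its turn comes, each of these polytopes lies in the current ball and meets the boundary in a single triangle.
The triangles are $P_1P_2g$, $P_1P_2g'$, $N_1S_1P_1$ and $N_2S_2P_2$.
For the last two this follows from \Cref{lemma:H}(2) and~\eqref{eq:disjoint}.
So $W_2\subset\R^3$ is a ball.
Its boundary contains the discs
\[
 D_0=P_1gg'\cup P_2gg',\qquad D_1=N_1S_1Q,\qquad D_2=N_2S_2Q .
\]
The disc~$D_0$ is disjoint from the other two, and $D_1\cap D_2=\{Q\}$.
Let $W$ be obtained from the disjoint union of $W_2$, $G$, $H_1'$ and~$H_2'$
by gluing $G$ along~$D_0$ and $H_i'$ along~$D_i$, with no other identifications.
Then $W$ is a ball.
The inclusions of the four pieces in~$\R^3$ define a piecewise linear map $f\colon W\to\R^3$.

\emph{The boundary of~$W$ is~$\Sigma$.}
After the removal of $G$ and~$F'$, the two fronts are joined along~$h$,
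and the triangles $P_1P_2g$ and $P_1P_2g'$ of the backs have been replaced by~$D_0$.
Attaching $G$ restores these two triangles, joined along a second copy of~$h$.
Removing $H_i$ replaces the triangle $N_iS_iP_i$ by the other seven facets of~$H_i$.
Attaching $H_i'$ replaces the triangle $N_iS_iQ$ by the other seven facets of~$H_i'$.
By \Cref{lemma:H}, these fourteen facets together form~$\mathcal{C}_i$.
So $f|_{\partial W}$ is the deltahedron of \Cref{definition:sigma}.

\emph{The map~$f$ is locally injective.}
This is clear away from the discs $D_0,D_1,D_2$.
At a point of one of them, we must check that the images of the pieces containing it
meet, near that point, only where they are glued.

Consider a point of $D_i$ with $i\in\{1,2\}$.
It is interior to the union of the two fronts,
and near it the half-space $\{y\leq0\}$ is filled by $F\cup G\cup F'$.
Hence near this point $W_2$ lies in $\{y\geq0\}$, and $H_i'\cap\{y\geq0\}=D_i$.
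At the point~$Q$ both $H_1'$ and~$H_2'$ are attached, and they meet only in~$Q$ by~\eqref{eq:disjoint}.

Now consider a point of~$D_0$, where the pieces are $W_2$ and~$G$.
The interior of~$G$ and the relative interiors of $P_1P_2g$ and $P_1P_2g'$ are interior to $F\cup G\cup F'$.
So $G\cap W_2\subset D_0\cup h$.
A point of~$h$ with $1/2<|x|<1$ is in the relative interior of one of the triangles $N_iS_iP_i$.
It is therefore interior to $F\cup G\cup F'\cup H_i$, and does not lie in~$W_2$.
Hence $G\cap W_2$ is contained in the union of~$D_0$ and the segment $h\cap\{|x|\leq1/2\}$.
This segment is compact and disjoint from~$D_0$, which concludes the proof.
\end{proof}

\begin{theorem}
\label{theorem:immersed}
The deltahedron~$\Sigma$ has a flex all of whose members bound an immersed ball.
In particular, there are flexible immersed spheres made of unit equilateral triangles.
\end{theorem}
\begin{proof}
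By \Cref{lemma:ball,lemma:open}, it is enough to restrict the flex of \Cref{lemma:flexible}
to a short interval of values of~$\varphi$ starting at~$\pi$.
\end{proof}

The map~$f$ is not injective: the polytopes $H_1'$ and~$H_2'$ overlap~$G$,
because the back copy of~$h$ runs through the discs $D_1$ and~$D_2$.
We have not found a way to lead this edge around the two long beads using only unit equilateral triangles.

\appendix
\section{Equations for the triaugmented prism}
\label{prism}

Fix a non-degenerate realization of the triaugmented prism.
For distinct $i,j\in\{1,2,3\}$, put
\[
 P_{ij}=1+(b_i-a_i)\cdot(a_j-a_i)=\frac{4-|b_ia_j|^2}{2}.
\]
Define the polynomial
\begin{align*}
 E(X,Y,Z)={}&4X^3(2-X)\,Y^2+4X(2-X)\bigl(X^2-1-2(2X-1)Z\bigr)\,Y\\
 &+4(2X-1)Z(Z+1-X^2)+3(X-1)^2(5X^2-8X+5).
\end{align*}

\begin{lemma}
\label{lemma:equations}
Whenever $\{i,j,k\}=\{1,2,3\}$, we have
\begin{equation}
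\label{eq:system}
 P_{ij}P_{ji}=1\qquad\text{and}\qquad E(P_{ij},P_{jk},P_{ik})=0 .
\end{equation}
\end{lemma}
\begin{proof}
By symmetry we may take $(i,j,k)=(1,2,3)$.
\Cref{lemma:circle}, applied to the points $b_1,a_2$ and the path $a_1\,c_1\,b_2$, gives $P_{12}P_{21}=1$.

Write $X=P_{12}$, $Y=P_{23}$, $Z=P_{13}$, and put $e=a_2-a_1$ and $d_i=b_i-a_i$.
Then $d_1\cdot e=X-1$ and $d_2\cdot e=1-1/X$.
From $|e+d_2-d_1|=1$ we get $d_1\cdot d_2=3-X-1/X$.
The vector $n=2a_3-a_1-a_2$ is orthogonal to~$e$ and has squared length~$3$.
Since $n=2(a_3-a_1)-e=2(a_3-a_2)+e$, we have
\[
 U:=d_1\cdot n=2Z-X-1,\qquad V:=Xd_2\cdot n=2XY-X-1 .
\]
Put $\alpha=2X-1$, $\beta=X(2-X)$ and $\gamma=(2-X)(2X-1)$.
The projections of $d_1$, $Xd_2$ and~$n$ to the plane orthogonal to~$e$ have the Gram matrix
\[
 \begin{pmatrix}\beta&\gamma&U\\ \gamma&\alpha&V\\ U&V&3\end{pmatrix},
\]
which must be singular.
As $\alpha\beta-\gamma^2=2\gamma(X-1)^2$, this means
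\[
 \alpha U^2+\beta V^2-2\gamma UV-6\gamma(X-1)^2=0 .
\]
Using $\alpha-\gamma=(2X-1)(X-1)$ and $\beta-\gamma=(2-X)(1-X)$, the left-hand side expands to $E(X,Y,Z)$.
\end{proof}

\begin{lemma}
\label{lemma:solutions}
The system~\eqref{eq:system} has finitely many complex solutions $(P_{ij})$.
\end{lemma}
\begin{proof}
Otherwise the solution set contains an irreducible curve.
Some $P_{ij}$ is not constant on it, and so has a pole at some point of its smooth projective model.
We work at this point.
Relabel the indices so that $X=P_{12}$ has a pole of the largest order among the six functions.
Write $Y=P_{23}$ and $Z=P_{13}$, and let $\xi\in\C$ be the value of~$Z/X$.

Regard $X^{-4}E(X,Y,Z)=0$ as a quadratic equation for~$Y$.
Its coefficients are regular, with values $-4$, $16\xi-4$ and $15-8\xi$.
So $Y$ is regular, and its value~$b$ satisfies
\begin{equation}
\label{eq:b}
 (2b+5)(2b-3)=8\xi(2b-1).
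\end{equation}

\emph{Case $\xi\neq0$.}
Then $Z$ also has a pole of the largest order, and we can exchange the indices $2$ and~$3$.
This shows that $1/Y$ is regular, so $b\neq0$, and that \eqref{eq:b} also holds for $1/b$ and~$1/\xi$.
Multiplying the two equations and putting $\eta=b+1/b$, we obtain
\[
 (10\eta+29)(13-6\eta)=64(5-2\eta).
\]
On the other hand, $E(Y,1/Z,1/X)=0$ gives $(b-1)^2(5b^2-8b+5)=0$, so $\eta=2$ or $\eta=8/5$.
For these values the last displayed equation reads $49=64$ and $153=576/5$, a contradiction.

\emph{Case $\xi=0$.}
By~\eqref{eq:b}, we have $b=3/2$ or $b=-5/2$.
Regard $E(Y,1/Z,1/X)=0$ as a quadratic equation for~$1/Z$.
Its coefficients are regular and the leading one does not vanish.
So $1/Z$ is regular, and its value~$c$ satisfies
\begin{equation}
\label{eq:c}
 4b^3(2-b)\,c^2+4b(2-b)(b^2-1)\,c+3(b-1)^2(5b^2-8b+5)=0 .
\end{equation}
The last term is not zero, so $c\neq0$.
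Finally, $E(1/Z,X,1/Y)=0$ is a quadratic equation for~$X$ with regular coefficients.
Since $X$ has a pole, the value $4c^3(2-c)$ of the leading coefficient is zero, so $c=2$.
But for $c=2$ the left-hand side of~\eqref{eq:c} equals $603/16$ if $b=3/2$, and $7515/16$ if $b=-5/2$.
This is again a contradiction.
\end{proof}

\begin{proof}[Proof of \Cref{proposition:prism}]
By \Cref{lemma:equations,lemma:solutions}, the numbers $P_{ij}$ take finitely many values.
They determine the distances from each~$b_i$ to $a_1,a_2,a_3$.
So, once the triangle $a_1a_2a_3$ is fixed, there are finitely many positions for the~$b_i$.
Each $c_i$ is at distance~$1$ from the three distinct points $a_i,a_{i+1},b_i$,
and so has at most two positions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG}
E.~Atlason and S.~Guest,
\emph{Constructing flexible polyhedra by twinning},
arXiv:2510.05280 (2025).

\bibitem{BNPRS}
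K.-H.~Brakhage, A.~C.~Niemeyer, W.~Plesken, D.~Robertz and A.~Strzelczyk,
\emph{The icosahedra of edge length~1},
J. Algebra 545 (2020), 4--26; arXiv:1903.08278.

\bibitem{Bricard}
R.~Bricard,
\emph{M\'emoire sur la th\'eorie de l'octa\`edre articul\'e},
J. Math. Pures Appl. (5) 3 (1897), 113--148.

\bibitem{BM}
G.~Brinkmann and B.~D.~McKay,
\emph{Fast generation of planar graphs},
MATCH Commun. Math. Comput. Chem. 58 (2007), 323--357.

\bibitem{Connelly1976}
R.~Connelly,
\emph{An immersed polyhedral surface which flexes},
Indiana Univ. Math. J. 25 (1976), 965--972.

\bibitem{Connelly1977}
R.~Connelly,
\emph{A counterexample to the rigidity conjecture for polyhedra},
Publ. Math. Inst. Hautes \'Etudes Sci. 47 (1977), 333--338.

\bibitem{Connelly1978}
R.~Connelly,
\emph{The rigidity of suspensions},
J. Differential Geom. 13 (1978), 399--408.

\bibitem{Dillencourt}
M.~B.~Dillencourt,
\emph{Polyhedra of small order and their Hamiltonian properties},
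J. Combin. Theory Ser. B 66 (1996), 87--122.

\bibitem{DSS}
N.~P.~Dolbilin, M.~A.~Shtan'ko and M.~I.~Shtogrin,
\emph{Nonbendability of a division of a sphere into squares},
Dokl. Akad. Nauk 354 (1997), 443--445.

\bibitem{FvdW}
H.~Freudenthal and B.~L.~van der Waerden,
\emph{Over een bewering van Euclides},
Simon Stevin 25 (1947), 115--121.

\bibitem{GGLS}
M.~Gallet, G.~Grasegger, J.~Legersk\'y and J.~Schicho,
\emph{Pentagonal bipyramids lead to the smallest flexible embedded polyhedron},
arXiv:2410.13811 (2024).

\bibitem{GP}
A.~Glazyrin and I.~Pak,
\emph{Domes over curves},
Int. Math. Res. Not. IMRN (2022); arXiv:2005.02555.

\bibitem{RS}
C.~P.~Rourke and B.~J.~Sanderson,
\emph{Introduction to Piecewise-Linear Topology},
Springer, 1972.

\end{thebibliography}

\end{document}
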